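\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Ha}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\def\dist{{\rm dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Denjoy-Wolff Theorem]{The Denjoy-Wolff Theorem in domains biholomorphic to the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benini and Bracci proved that a simply connected planar domain has the Denjoy-Wolff Property exactly when its Riemann maps have $H$-limits at all boundary points. We prove this characterization for every domain of $\C^N$ biholomorphic to the unit ball, bounded or not, with no assumption on the boundary. The planar proof rests on automorphisms, and we show that for $N\geq2$ automorphisms do not detect the property. They are replaced by one-parameter semigroups, which we construct so as to follow, along a subsequence, an arbitrary sequence tending to the boundary inside a horosphere.
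\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Let $\B^N$ be the unit ball of $\C^N$, $N\ge1$. Its {\sl horospheres} are the sets
\[
E(\sigma,R):=\Big\{\zeta\in\B^N:\frac{|1-\la\zeta,\sigma\ra|^2}{1-|\zeta|^2}<R\Big\},\qquad \sigma\in\partial\B^N,\ R>0.
\]
Iteration in the ball is governed by the following classical result (see \cite{He,Ab}).

\begin{theorem}[Denjoy-Wolff, Herv\'e]\label{Thm:DW}
If $f:\B^N\to\B^N$ is holomorphic and has no fixed points, then its iterates converge uniformly on compacta to a point $\sigma\in\partial\B^N$, and $f(E(\sigma,R))\subseteq E(\sigma,R)$ for all $R>0$.
\end{theorem}

A biholomorphism need not extend to the boundary, so convergence of the iterates can be lost in a biholomorphic copy of the ball. The purpose of this paper is to determine the copies in which it survives.

Let $\Omega\subset\C^N$ be a domain biholomorphic to $\B^N$. We call any biholomorphism $h:\B^N\to\Omega$ a {\sl Riemann map}, and the sets $h(E(\sigma,R))$ the {\sl horospheres} of $\Omega$. Closure and boundary of $\Omega$ are taken in $\C\mathbb P^N$; any other metrizable compactification of $\Omega$ would do as well. We use the terminology of \cite{BB}.

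\begin{definition}
A holomorphic self-map of $\Omega$ has a {\sl Denjoy-Wolff point} if its iterates converge uniformly on compacta to a point of $\partial\Omega$. If this holds for all holomorphic self-maps without fixed points, $\Omega$ has the {\sl Denjoy-Wolff Property}.
\end{definition}

\begin{definition}
A map $h$ defined on $\B^N$ has {\sl $H$-limit} $p$ at $\sigma\in\partial\B^N$ if, for every $R>0$, $h(\zeta)\to p$ as $\zeta\to\sigma$ in $E(\sigma,R)$.
\end{definition}

Here is our main result.

\begin{theorem}\label{Thm:intro}
Let $N\geq1$ and let $\Omega\subset\C^N$ be a domain biholomorphic to $\B^N$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ has the Denjoy-Wolff Property;
\item for every continuous semigroup $(\phi_t)_{t\geq0}$ of holomorphic self-maps of $\Omega$, the map $\phi_1$ has a fixed point or a Denjoy-Wolff point;
\item every horosphere of $\Omega$ accumulates at exactly one point of $\partial\Omega$;
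\item some, and hence every, Riemann map of $\Omega$ has $H$-limit at all points of $\partial\B^N$.
\end{enumerate}
\end{theorem}

For $N=1$ this is due to Benini and Bracci \cite[Theorem~1.4]{BB}, who have automorphisms in place of semigroups in (2). The change is unavoidable:

\begin{proposition}\label{Prop:example}
For every $N\geq2$ there is a bounded domain biholomorphic to $\B^N$ which does not have the Denjoy-Wolff Property, although all its automorphisms without fixed points have a Denjoy-Wolff point.
\end{proposition}

Theorem~\ref{Thm:intro} follows from Theorem~\ref{Thm:main}, which works at one boundary point at a time and also applies when the property fails. It shows that the accumulation points of the iterates of the maps attracted by $\sigma$ fill exactly the boundary traces of the horospheres centered at $\sigma$.

Sufficiency of $H$-limits is immediate from Theorem~\ref{Thm:DW}. The issue is necessity. In \cite{BB} it comes from the fact that a horocycle is one orbit of a parabolic group, together with the distance lemma and the theorems of Lehto-Virtanen and Carath\'eodory. For $N\geq 2$ the boundary of a horosphere has real dimension $2N-1\geq 3$, and $\partial\Omega$ may contain analytic discs. We use instead an interpolation theorem for semigroups (Theorem~\ref{Thm:interp}), and the only property of the Riemann map needed in Theorem~\ref{Thm:main} is its continuity.

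The theorem of \cite{BB} has been extended to finitely connected, and to many infinitely connected, planar domains by Rawat and Sarkar \cite{RS}. In several variables, visibility is a sufficient condition for Denjoy-Wolff type theorems \cite{BM}, but it is not necessary \cite{BB}. Bracci and Gaussier \cite{BG} studied limits of univalent maps along sequences which enter all horospheres with a given center, and proved the Denjoy-Wolff Property for bounded convex domains biholomorphic to strongly convex ones. Bracci and \"Okten \cite{BO} conjectured an analogue of the equivalence of (1) and (3) for bounded convex domains with no analytic discs in the boundary, and noticed that (1) forces $H$-limits along each complex geodesic. Our class of domains is a different one, and we make no claim about that conjecture, nor about models other than the ball.

\section{Preliminary results}

\subsection{The Siegel domain}
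Write points of $\C\times\C^{N-1}$ as $(z,w)$, and set, throughout the paper,
\[
z=x+iy,\qquad Z:=1+z,\qquad \rho:=x-|w|^2,\qquad o:=(1/2,0).
\]
The Cayley transform $(\zeta_1,\zeta')\mapsto(\frac{1+\zeta_1}{1-\zeta_1},\frac{\zeta'}{1-\zeta_1})$ maps $\B^N$ onto $\Ha^N:=\{\rho>0\}$. For $\sigma=(1,0,\dots,0)$, it maps $E(\sigma,R)$ onto $\{\rho>1/R\}$, and convergence to $\sigma$ becomes {\sl convergence to $\infty$}, that is, $|z|\to\infty$. A point is determined by $(w,y,\rho)$. On $\Ha^N$ we have $1+|w|^2<1+x\leq|Z|$ and
\begin{equation}\label{Eq:koebe}
\Re\frac z{Z^2}=\frac{x}{|Z|^2}+\frac{2y^2}{|Z|^4}.
\end{equation}
The Hermitian product is linear in its first entry, and $C$ denotes positive constants which may change from line to line.

We will use the Poincar\'e-Miranda theorem \cite{Ku}: a continuous map $\Phi:\prod_{j=1}^m[a_j,b_j]\to\R^m$ has a zero if, for each $j$, $\Phi_j\leq0$ on the face $\{t_j=a_j\}$ and $\Phi_j\geq0$ on the face $\{t_j=b_j\}$.

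\subsection{Monotone vector fields}
All vector fields $X=(X^z,X^w)$ are holomorphic on $\Ha^N$, and they carry the topology of uniform convergence on compacta. The derivative of $\rho$ along $X$ is
\[
X\rho=\Re X^z-2\Re\la X^w,w\ra .
\]
We call $X$ {\sl monotone} if $X\rho\geq0$. Let $\G$ be the set of monotone fields whose trajectories exist for all $t\geq0$. The flow of such a field is a continuous semigroup of holomorphic self-maps. A monotone field with $|X^z|\leq C|Z|$ is in $\G$, because the sets $\{|z|\leq r,\ \rho\geq1/r\}$ are compact. This applies to all the explicit fields below.

We say that $X\in\G$ {\sl joins} $K$ to $U$ if some forward trajectory starting in $K$ meets $U$. For open $U$, this is an open condition on $X$.

\begin{lemma}\label{Lem:baire}
Let $\emptyset\neq\F\subseteq\G$, let $K\subset\Ha^N$ and let $U_1,U_2,\dots\subset\Ha^N$ be open. Assume that, for each $k$, the fields in $\F$ joining $K$ to $U_k$ are dense in $\F$. Then some $X\in\G$ joins $K$ to every $U_k$.
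\end{lemma}
\begin{proof}
It is a standard fact that $\G$ is closed. Indeed, let $X_n\in\G$ converge to $X$, and let the $X$-trajectory of $o$ exist on $[0,t_0]$. On this interval the $X_n$-trajectories of $o$ stay in a compact set. Since holomorphic maps do not increase the Kobayashi distance, so do those of any given point. Hence all $X$-trajectories exist up to time $t_0$, and therefore forever. Now apply Baire's theorem in the closure of $\F$.
\end{proof}

For $a\in\C^{N-1}$, $b\in\R$ and a unit vector $u\in\C^{N-1}$, let
\[
\xi_{a,b}:=(2\la w,a\ra+ib,\ a),\qquad B_u:=(-2\la w,u\ra^2,\ -w).
\]
Then $\xi_{a,b}\rho=0$ and $B_u\rho=2|w|^2-2\Re(\la w,u\ra^2)\geq0$.

To {\sl center at} $c\in\C^{N-1}$ means to pass to the coordinates
\[
(z-2\la w,c\ra+|c|^2,\ w-c).
\]
This preserves $\rho$ and multiplies $|Z|$ and $1+x$ by factors bounded above and below. By direct computation it transforms
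\begin{equation}\label{Eq:center}
\begin{split}
\xi_{a,b}\quad&\text{into}\quad\xi_{a,\,b+4\Im\la c,a\ra},\\
\xi_{\delta u,b}+\epsilon B_u\quad&\text{into}\quad\xi_{0,b}+\epsilon B_u,\quad\text{if }\delta,\epsilon>0\text{ and }c=\delta u/\epsilon.
\end{split}
\end{equation}

\subsection{Tails}
A {\sl tail} is a monotone field of the form
\begin{equation}\label{Eq:tail}
V=\Big(\frac MZ,0\Big)+Y,\qquad M\geq0,\quad |Y^z|\leq C\frac{1+|w|}{|Z|^2},\quad |Y^w|\leq \frac C{|Z|^2}.
\end{equation}
Then $|Y\rho|\leq C(1+|w|)/|Z|^2$, and
\begin{equation}\label{Eq:weak}
|V^z|\leq\frac C{|Z|},\qquad|V^w|\leq\frac C{|Z|^2},\qquad0\leq V\rho\leq C\frac{1+x}{|Z|^2}.
\end{equation}
A {\sl weak tail} is the limit of a sequence of tails satisfying \eqref{Eq:weak} with a common constant. Tails form a convex cone. Both notions are invariant under centering, which changes $1/Z$ by $O((1+|w|)/|Z|^2)$ and $V^z$ by $-2\la V^w,c\ra$.

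\section{General statement and proof of Theorem~\ref{Thm:intro}}

Let $h$ be a continuous map from $\B^N$ to a compact metric space, and let $\sigma\in\partial\B^N$. Denote by $\Gamma_H(h,\sigma)$ the set of limits of sequences $h(\zeta_n)$ with $\zeta_n\to\sigma$ inside some $E(\sigma,R)$. As in \cite{BG}, $\Gamma_E(h,\sigma)$ is the non-empty subset given by the sequences which are eventually in every $E(\sigma,R)$.

For a self-map $f$ of $\B^N$, let $\T(h,f)$ be the set of limits of sequences $h(f^{\circ n_k}(\zeta_k))$, with $n_k\to\infty$ and $\{\zeta_k\}$ relatively compact in $\B^N$. Thus $\T(h,f)=\{p\}$ if and only if $h\circ f^{\circ n}\to p$ uniformly on compacta. Finally, let $\mathcal D_\sigma$ be the set of holomorphic self-maps of $\B^N$ with Denjoy-Wolff point $\sigma$, and let $\mathcal S_\sigma\subset\mathcal D_\sigma$ consist of those which are time-one maps of continuous semigroups.

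\begin{theorem}\label{Thm:main}
For every continuous map $h$ from $\B^N$ to a compact metric space and every $\sigma\in\partial\B^N$:
\begin{enumerate}
\item there exists $f\in\mathcal S_\sigma$ with $\Gamma_E(h,\sigma)\subseteq\T(h,f)$;
\item $\Gamma_H(h,\sigma)=\bigcup_{f\in\mathcal D_\sigma}\T(h,f)=\bigcup_{f\in\mathcal S_\sigma}\T(h,f)$;
\item $h$ has $H$-limit at $\sigma$ if and only if $\T(h,f)$ is a singleton for every $f\in\mathcal S_\sigma$.
\end{enumerate}
\end{theorem}

We deduce it from the following result, proved in Section~\ref{Sec:constr}.

\begin{theorem}\label{Thm:interp}
Let $U_1,U_2,\dots\subset\Ha^N$ be open. Assume that either
\begin{itemize}
\item[(a)] $\rho$ is unbounded on each $U_k$, or
\item[(b)] there is a sequence $P_n\to\infty$, with $\{\rho(P_n)\}$ relatively compact in $(0,+\infty)$, which is eventually contained in each $U_k$.
\end{itemize}
Then there are a compact set $K\subset\Ha^N$ and $X\in\G$ joining $K$ to every $U_k$.
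\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
We work in $\Ha^N$, with $\sigma=\infty$. Given points $p_k$ of the target space, let
\[
U_k:=\{(z,w)\in\Ha^N:|z|>k,\ \dist(h(z,w),p_k)<1/k\}.
\]
Suppose that $X\in\G$, with flow $(\phi_t)$, joins a compact set $K$ to all $U_k$, say $\phi_{t_k}(Q_k)\in U_k$ with $Q_k\in K$. Then $t_k\to\infty$. Let $f:=\phi_1$ and write $t_k=n_k+s_k$, with $n_k$ an integer and $s_k\in[0,1)$. The points $\phi_{s_k}(Q_k)$ stay in a compact set, while their images under $f^{\circ n_k}$ tend to $\infty$. Hence $f$ has no fixed points, and $f\in\mathcal S_\sigma$ by Theorem~\ref{Thm:DW}. Moreover, $\T(h,f)$ contains all cluster points of $\{p_k\}$.

For (1), choose $p_k\in\Gamma_E(h,\sigma)$ clustering at every point of $\Gamma_E(h,\sigma)$, and apply Theorem~\ref{Thm:interp}(a).

For (2), Theorem~\ref{Thm:DW} gives $\rho\circ f\geq\rho$, and so $\T(h,f)\subseteq\Gamma_H(h,\sigma)$, for all $f\in\mathcal D_\sigma$. By (1), it remains to consider $p\in\Gamma_H(h,\sigma)\setminus\Gamma_E(h,\sigma)$. Then $p=\lim h(P_n)$ for a sequence as in Theorem~\ref{Thm:interp}(b), and we apply that result with $p_k=p$.

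In (3), necessity follows from (2). Conversely, let $f\in\mathcal S_\sigma$ and $\T(h,f)=\{p\}$. For every $j\geq1$ we have $\rho(f^{\circ n}(j,0))\geq j$ and $h(f^{\circ n}(j,0))\to p$. A diagonal choice gives $p\in\Gamma_E(h,\sigma)$. So, if all these sets are singletons, (2) gives $\Gamma_H(h,\sigma)=\Gamma_E(h,\sigma)$, which is a singleton by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:intro}]
Fix any Riemann map $h$, regarded as a map into $\overline\Omega$. Clearly (1) implies (2). After conjugation by $h$, (2) implies (4) by Theorem~\ref{Thm:main}(3), and (4) implies (1) by Theorems~\ref{Thm:DW} and~\ref{Thm:main}(2). The sets $\overline{h(E(\sigma,R))}\cap\partial\Omega$ are non-empty, increase with $R$, and have union $\Gamma_H(h,\sigma)$. Hence (3) and (4) are equivalent.
\end{proof}

\begin{remark}
For planar Riemann maps $\Gamma_E=\Gamma_H$, by \cite[Lemma~2.5]{BB}. This is false for $N\geq2$. For instance,
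\[
h(\zeta_1,\zeta_2)=\Big(\zeta_1,\ \zeta_2+\exp\frac{\zeta_1+1}{\zeta_1-1}\Big)
\]
is bounded and univalent, and at $\sigma=(1,0)$ we have $\Gamma_E(h,\sigma)=\{\sigma\}$ but no $H$-limit. This is why case (b) of Theorem~\ref{Thm:interp}, the harder one, is needed.
\end{remark}

\section{Construction of the semigroups: proof of Theorem~\ref{Thm:interp}}\label{Sec:constr}

We modify a field at larger and larger scales, returning each time to a class from which the procedure can be repeated. In the disc, successive modifications at growing scales (of the Koenigs domain) have been used to build trajectories with oscillating slope, see \cite{CDG}.

\subsection{Sequences entering all horospheres}

\begin{lemma}\label{Lem:cut}
Every field $\xi_{a,b}+(\alpha,0)$ with $\alpha\geq0$ is a limit of tails.
\end{lemma}
\begin{proof}
As $R\to+\infty$, the tails $(\frac{\alpha R}{z+R},0)$ and $(\frac{|b|R}{Z\mp iR},0)$ tend to $(\alpha,0)$ and $(\pm i|b|,0)$. The fields
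\[
V_R:=\frac{R^2}{(z+R)^2}\,\xi_{a,0}+\Big(\frac{4|a|R^{3/2}z}{(z+R)^2},0\Big)
\]
tend to $\xi_{a,0}$ and have the form \eqref{Eq:tail}. They are monotone, because $(V_R\rho)(Rz,\sqrt Rw)=\sqrt R\,(V_1\rho)(z,w)$ and, by \eqref{Eq:koebe},
\[
V_1\rho=4|a|\Re\frac z{Z^2}-4\,\Im(Z^{-2})\,\Im\la w,a\ra
\geq4|a|\Big(\frac x{|Z|^2}+\frac{2y^2}{|Z|^4}-\frac{2|y|\sqrt x}{|Z|^3}\Big)\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:high}
Let $V$ be a tail with $V\rho>0$, and let $\delta>0$. There is $L$ such that every $P$ with $\rho(P)\geq L$ lies on the forward trajectory of $o$ under $V+\xi_{a,b}+(\alpha,0)$, for some $\lambda=(a,b,\alpha)$ with $|\lambda|=\delta$ and $\alpha\geq0$.
\end{lemma}
\begin{proof}
The trajectory of $o$ satisfies
\[
w'=a+V^w,\qquad y'=b+2\Im\la w-at,a\ra+\Im V^z,\qquad\rho'=\alpha+V\rho>0 .
\]
It tends to $\infty$: otherwise it would have a limit point in $\Ha^N$, and $\rho$ would be constant on the trajectory of that point.

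We claim that $|Z(t)|\geq(1+t)/C$, uniformly in $\lambda$. By compactness it suffices to check this for large $t$ and for $\lambda$ near a given $\lambda_0=(a_0,b_0,\alpha_0)$. If $\alpha_0>0$, use $\rho\geq\alpha t$.

If $a_0\neq0$, then for $\lambda$ near $\lambda_0$ the function $\Re\la w,a_0\ra$ has derivative at least $|a_0|^2/2$ wherever it exceeds a fixed constant. It does exceed that constant at some time for $\lambda_0$, hence also for nearby $\lambda$, and it grows linearly afterwards.

In the remaining case, say $\lambda_0=(0,\delta,0)$; the other sign is symmetric. For $\lambda_0$ we have $y'\to\delta$, so $V^w$ is integrable and $|w|<D$ for some $D$. For $T$ large and $\lambda$ near $\lambda_0$ we have $|w(T)-aT|<D$ and $y(T)>\delta T/2$. As long as $|w-at|<D+1$ and $y>\delta t/2$, we get $y'>\delta/2$ and $|w-at|\leq D+C/T$. So these inequalities persist, and the claim is proved.

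By the claim and \eqref{Eq:weak}, there is $C_0$ independent of $\lambda$ such that
\[
|w-at|\leq C_0,\qquad|y-bt|\leq C_0\big(|a|t+\log(1+t)\big),\qquad\rho\geq\alpha t.
\]
If $\alpha=0$, then also
\[
\frac{\rho'}{1+\rho}\leq C\frac{1+|a|^2t^2}{(1+t+|a|^2t^2)^2}\leq\frac C{(1+t)^2}+\frac{C|a|^2}{1+|a|^4t^2}.
\]
Integrating, $\rho\leq L$ for some $L$ independent of $t$, $a$ and $b$.

The point reached at time $t$ is a continuous function of $(A,B,S):=t\lambda$ in the half-space $\{S\geq0\}$. Consider the box where each real coordinate of $A$ is within $C_0$ of that of $w(P)$, $|B|\leq B_0$, and $0\leq S\leq\rho(P)$. For $B_0$ large, our estimates show that $(w-w(P),\,y-y(P),\,\rho-\rho(P))$ satisfies the hypothesis of the Poincar\'e-Miranda theorem on this box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:interp}, case (a)]
We apply Lemma~\ref{Lem:baire} with $K=\{o\}$ and $\F$ the set of tails. Let $V\in\F$. By Lemma~\ref{Lem:high}, for every $\delta>0$ some field $V+(\delta/Z,0)+\xi_{a,b}+(\alpha,0)$ with $|(a,b,\alpha)|=\delta$ and $\alpha\geq0$ joins $K$ to $U_k$. By Lemma~\ref{Lem:cut}, so do tails arbitrarily close to that field. Let $\delta\to0$.
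\end{proof}

\subsection{Sequences between two horospheres: four lemmas}

Assume (b), and write $P_n=(x_n+iy_n,w_n)$. The dilations $(r^2z,rw)$ and the reflection $(\bar z,\bar w)$ preserve $\G$. So, after passing to a subsequence, we may suppose that
\[
1\leq\rho(P_n)\leq L,\qquad y_n\geq0.
\]
If $\{w_n\}$ is bounded, take $X=\xi_{0,1}$ and let $K$ be the closure of $\{(x_n,w_n)\}$. Thus we may also suppose that
\[
|w_n|\to\infty,\qquad w_n/|w_n|\to e.
\]
We write $w_e:=\la w,e\ra$ and fix the segment $K:=[1/2,L]\times\{0\}$. Centering will change the coordinates of $o$, $K$ and $P_n$, but we keep their names.

The {\sl height} $H(X)$ of $X\in\G$ is the supremum of $\rho$ on the trajectory of $o$, and $X$ is {\sl low} if $H(X)<1$. Let $\F$ be the set of low fields $\xi_{0,b}+V$, with $b>0$ and $V$ a tail, for which the trajectory of $o$ tends to $\infty$. It contains $\xi_{0,1}$, and its definition is invariant under centering.

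A field $\xi_{\delta e,b}+V$, with $\delta\geq0$ and $V$ a weak tail, is {\sl regular} if, uniformly for $Q\in K$, the trajectory of $Q$ tends to $\infty$ and $w(t)-\delta te$ has a limit $\omega(Q)$. We call the continuous function $\omega$ the {\sl offset}. Fields in $\F$ are regular. Indeed, the trajectories from $K$ stay at bounded Kobayashi distance from that of $o$, so they tend to $\infty$ uniformly; hence $y'\to b$ and $w'=O(t^{-2})$.

Starting from a field in $\F$, we will add a slow drift in the direction $e$, bend the trajectories so that they pass below the points $P_n$, and slow them down with some $B_u$ so that one of them hits some $P_n$. Then we will cut off $B_u$ to return to $\F$. Since $\rho$ never decreases, all these fields have to be low. The first lemma takes care of the drift and of the slowing down.

\begin{lemma}\label{Lem:steer}
Let $X=\xi_{\delta_0e,b}+V$ be low and regular, with $V$ a tail. Assume that
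\[
\omega(o)=0,\qquad|\omega|\leq D-1,\qquad\delta_0D\leq1/16,\qquad|b-1|\leq1/8 .
\]
Then every neighborhood of $V$ contains a weak tail $V^\sharp$ for which there are $T,\eta>0$ with the following property. If $\delta,\epsilon\geq0$, $|u|=1$ and $|\delta-\delta_0|+|u-e|+\epsilon<\eta$, then $\xi_{\delta u,b}+\epsilon B_u+V^\sharp$ is low, and its trajectories from $K$ satisfy
\begin{equation}\label{Eq:tube}
|w(t)-g(t)u|<D,\qquad t/2<y(t)<2t\qquad(t\geq T),
\end{equation}
where $g(t):=\delta\int_0^t\exp(-\epsilon s)\,ds$.
\end{lemma}

\begin{proof}
We choose, in this order, $\theta\in(0,1)$ small, $T$ large, $R$ large and $\eta$ small. Unless otherwise stated, constants $C$ depend only on $X$ and $D$, and constants $C_\theta$ also on $\theta$.

{\sl Step 1: the field $V^\sharp$.} Write $V$ as in \eqref{Eq:tail}. Let $\mu:=1-\theta^2-i\theta$, so that $|\mu|<1$, and set
\[
\nu:=\frac{\mu Z^2}{(Z+R)^2},\qquad F:=Z-\nu w_e^2,\qquad V^\sharp:=\Big(\frac MF+\frac\theta{Z+R},0\Big)+Y.
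\]
Then $V^\sharp\to V$ as $R\to\infty$, and $(V^\sharp)^w=V^w$. Since $|F-Z|\leq|\nu|\Re Z$ and $|\nu|\leq|\mu|$,
\begin{equation}\label{Eq:F}
\frac1{|F|}\leq\frac{C_\theta}{|Z|},\qquad\kappa\,\Re\frac1Z\leq\Re\frac1F\leq C_\theta\frac{1+x}{|Z|^2},
\end{equation}
where $\kappa:=(1-|\nu|)/(1+|\nu|)^2\in(0,1]$ satisfies $1-\kappa\leq3|\nu|$. Therefore
\[
M\Re\frac1F+Y\rho\geq\kappa V\rho+(1-\kappa)Y\rho\geq-C\frac{1+|w|}{|Z+R|^2}.
\]
On the other hand, $\Re(Z+R)\geq R+|w|^2\geq\sqrt R(1+|w|)/2$. So $V^\sharp$ is monotone when $\theta\sqrt R\geq2C$.

These estimates remain valid if $\nu$ is replaced by $\nu/(1+\tau z)$, $\tau>0$. In that case $F-Z$ is bounded, so the resulting field is a tail. For fixed $R$ it satisfies \eqref{Eq:weak} uniformly in $\tau$. Letting $\tau\to0$, we see that $V^\sharp$ is a weak tail.

{\sl Step 2: proof of \eqref{Eq:tube}.} Let $d:=w-gu$. We have $g'=\delta-\epsilon g$, $0\leq\epsilon g\leq\delta$ and $B_u\rho=2|d|^2-2\Re(\la d,u\ra^2)\leq4|d|^2$. Hence
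\begin{equation}\label{Eq:ode}
\begin{gathered}
d'=-\epsilon d+V^w,\qquad|y'-b|\leq2\delta|d|+2\epsilon|d|^2+|(V^\sharp)^z|,\\
(\rho+2|d|^2)'\leq V^\sharp\rho+4|d||V^w|.
\end{gathered}
\end{equation}
For $X$ itself, the same computation gives $|y'-1|\leq1/4+o(1)$. Let $\beta:=(1-H(X))/3$. If $T$ is large, then at time $T$ the $X$-trajectories from $K$ satisfy $|d|<D-1/2$ and $T/2<y<2T$, and that of $o$ satisfies $\rho+2|d|^2<H(X)+\beta$. The same holds for the perturbed field when $R$ is large and $\eta$ is small.

As long as \eqref{Eq:tube} holds, $|(V^\sharp)^z|\leq C_\theta/t$ and $|V^w|\leq C/t^2$. So $|y'-1|\leq1/3$ and $|d|\leq D-1/2+C/T$. Thus \eqref{Eq:tube} holds for all $t\geq T$.

{\sl Step 3: the height.} Let $J$ be the interval of times $t\geq T$ at which the trajectory of $o$ has $\rho\leq1$. It suffices to prove that
\begin{equation}\label{Eq:cost}
\int_J\big(V^\sharp\rho+4|d||V^w|\big)\,dt\leq C\theta+C_\theta T^{-1/2}.
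\end{equation}
Indeed, we can make the right side less than $\beta$. Then \eqref{Eq:ode} gives $\rho\leq1-\beta$ on $J$, so $J=[T,\infty)$ and the field is low.

The function $g$ lies between $g_0/2$ and $g_0$, where $g_0:=\delta\min\{t,1/\epsilon\}$. Treating the two terms of the minimum separately, we get, for all $\delta,\epsilon\geq0$,
\begin{equation}\label{Eq:int}
\int_0^\infty\frac{g^2}{g^4+t^2}\,dt\leq16\pi.
\end{equation}
On $J$ we have $x=g^2+O(1+g)$, and $1+x$ is comparable to $1+g^2$. Hence
\[
|Y\rho|+4|d||V^w|\leq Ct^{-3/2},\qquad
\Re\frac\theta{Z+R}\leq C\theta\Big(\frac R{R^2+t^2}+\frac{g^2}{g^4+t^2}\Big).
\]
The integrals of these terms obey the bound in \eqref{Eq:cost}. It remains to integrate $\Re(1/F)$.

Take $\eta\leq\theta^2$ so small that $|g-\delta_0t|\leq1$ for $t\leq4R/\theta^2$. For such $t\in J$, \eqref{Eq:F} gives $\Re(1/F)\leq C_\theta/t^2$: if $\delta_0=0$ then $x$ is bounded, and if $\delta_0>0$ then $1+x\geq t^2/C$.

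For $t\geq4R/\theta^2$ we have $\nu=1-i\theta+O(\theta^2)$. Both $1+x$ and $w_e^2$ equal $g^2+O(\theta^2g^2+\theta^{-2})$. Consequently,
\[
F=i(y+\theta g^2)+O(\theta^2g^2+\theta^{-2}).
\]
For $\theta$ small and $T$ large, this gives $\Im F\geq(t+\theta g^2)/4$ and
\[
\Re\frac1F\leq C\theta\,\frac{\theta g^2}{\theta^2g^4+t^2}+\frac{C_\theta}{t^2}.
\]
Now \eqref{Eq:int}, with $\sqrt\theta\,\delta$ in place of $\delta$, proves \eqref{Eq:cost}.
\end{proof}

The second lemma bends the trajectories.

\begin{lemma}\label{Lem:bend}
Let $X=\xi_{\delta e,1}+V$ be low and regular, with offset $\omega$, where $\delta>0$ and $V$ is a weak tail. Then $X$ is a limit of low regular fields of the form $\xi_{\delta e,-11}+(\text{a tail})$, whose offsets converge uniformly to $\omega+3ie/\delta$.
\end{lemma}

\begin{proof}
For $\tau>0$ let
\[
q:=\frac4{Z^2}\Big(z-\frac{w_e^2}{1+\tau z}\Big),\qquad
W:=\Big(i\Big(\frac3{Z^2}-\frac2{Z^3}-1\Big)+q,\ \frac{iw}{Z^3}\Big).
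\]
By \eqref{Eq:koebe}, $\Re q\geq4\rho/|Z|^2+8y^2/|Z|^4$. With $\varphi:=\arg Z$,
\[
\begin{split}
W\rho-\Re q&=-3\,\Im Z^{-2}+2(1+x-\rho)\,\Im Z^{-3}\\
&=8|Z|^{-2}\cos\varphi\sin^3\varphi-2\rho\,\Im Z^{-3}.
\end{split}
\]
Therefore $0\leq W\rho\leq2\Re q$. Again by \eqref{Eq:koebe},
\[
\Re q\leq4\frac{x-|w_e|^2}{|Z|^2}+\frac{8y^2}{|Z|^4}+8\Big(\Im\frac{w_e}Z\Big)^2+4\min\Big\{\tau,\frac1{|Z|}\Big\}.
\]
Since $|\Im(w_e/Z)|\leq|\Im w_e|/|Z|+|y|/|Z|^{3/2}$, we obtain
\begin{equation}\label{Eq:W}
0\leq W\rho\leq C\Big(\frac{\rho+\dist(w,\R e)^2}{|Z|^2}+\frac{y^2}{|Z|^3}+\min\Big\{\tau,\frac1{|Z|}\Big\}\Big).
\end{equation}

For a positive integer $s$, take $\tau=s^{-4}$ and define
\[
W_s(z,w):=\big(W^z(z/s^2,w/s),\ s^{-1}W^w(z/s^2,w/s)\big).
\]
Then $(W_s\rho)(z,w)=(W\rho)(z/s^2,w/s)$ and $W_s^w=is^{-2}Z_s^{-3}w$, where $Z_s:=1+z/s^2$. The functions $W_s^z$ and $W_s\rho$ are bounded uniformly in $s$, $|W_s^w|\leq1/s$, and $W_s\to0$. Since $w_e^2/(1+\tau z)$ is bounded, $W_s+\xi_{0,1}$ is a tail. Choose tails $V_s\to V$ satisfying \eqref{Eq:weak} uniformly. The fields
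\[
X_s:=\xi_{\delta e,1}+V_s+12W_s
\]
have the required form and tend to $X$.

Fix $T$ large, and then $s$ so large that up to time $T$ the trajectories from $K$ are close to those of $X$. The constants below do not depend on $T$, $s$ or the starting point. For $t\geq T$, as long as $|w-\delta te|<\delta t/2$, we have $|w'-\delta e|\leq Ct^{-4}+12/s<\delta/2$. So this inequality persists, and
\[
|Z_s|\geq\frac{1+t^2/s^2}{C},\qquad|V_s^w|\leq \frac{C}{t^4},\qquad|W_s^w|\leq\frac{Ct}{s^2(1+t^2/s^2)^3}.
\]
It follows that $X_s$ is regular and $w=\delta te+O(1)$. Then $y'$ and $\rho'$ are bounded, whence $z=\delta^2t^2+O(t)$. Substituting $t=sr$ and using dominated convergence,
\[
12\int_T^\infty W_s^w\,dt\longrightarrow12\,ie\int_0^\infty\frac{\delta r\,dr}{(1+\delta^2r^2)^3}=\frac{3ie}\delta\qquad(s\to\infty),
\]
uniformly on $K$. As $T$ is arbitrarily large, the offsets converge as stated.

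Finally, on the trajectory of $o$, for $t\geq T$ and as long as $\rho\leq1$, \eqref{Eq:weak} and \eqref{Eq:W} give
\[
\rho'\leq\frac C{t^2}+\frac C{s^2+t^2}+C\min\Big\{\frac1{s^4},\frac{s^2}{t^2}\Big\}.
\]
The integral of the right side over $[T,\infty)$ is $O(1/T+1/s)$. Hence $X_s$ is low for large $s$.
\end{proof}

To cut off $B_u$ we need some functions of one variable.

\begin{lemma}\label{Lem:one}
There are holomorphic functions $p_n,m_n$ on $\{x>0\}$ and functions $k_n\geq0$ on $[0,\infty)$ such that:
\begin{enumerate}
\item $|p_n|\leq2$, $p_n\to1$ uniformly on compacta, $\sup|m_n|\to0$, and $\int_0^\infty k_n\to0$;
\item for each $n$, $p_n=O(|Z|^{-3})$ and $m_n=M_n/Z+O(|Z|^{-2})$ with $M_n\geq0$;
\item $\Re m_n\geq2x\max\{0,|p_n|^2-\Re p_n\}$, and $\Re m_n\leq xk_n(y)$ for $y\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\gamma\leq1/4$ and $\Lambda\geq1$. The constants $C$ below do not depend on them. With the principal branch of the power, set
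\[
G:=z(-iz)^\gamma,\qquad p_0:=\frac1{1+G},\qquad\chi:=(1+z/\Lambda)^{-2},\qquad p:=\chi p_0 .
\]
We have $-\pi/2-\gamma\pi<\arg G<\pi/2$, so $|p_0|\leq\sqrt2\min\{1,|z|^{-1-\gamma}\}$. The function $|p_0|^2-\Re p_0=-|p_0|^2\Re G$ can be positive only where $\arg z<-\pi/2+\gamma\pi$. There $y<0$, $x\leq\pi\gamma|z|$ and $-\Re G\leq\pi\gamma|G|$. Moreover,
\[
|p|^2-\Re p\leq|\chi|\big(|p_0|^2-\Re p_0\big)+|p_0|\,\big|\chi-|\chi|\big|,
\]
and $\big|\chi-|\chi|\big|\leq2|\chi|\min\{1,|z|/\Lambda\}$. Altogether,
\begin{equation}\label{Eq:defect}
2x(|p|^2-\Re p)\leq Cd_j\big({\bf 1}_{\{y<0\}}+2^{-j}x\big)\quad\text{for }2^j\leq|z|\leq2^{j+1},\ j\in\mathbb Z,
\end{equation}
where
\[
d_j:=\min\{1,\Lambda^24^{-j}\}\Big(\gamma^2\min\{2^j,2^{-j\gamma}\}+2^{-j\gamma}\min\{1,2^j/\Lambda\}\Big).
\]
Summing geometric series, $S:=\sum d_j\leq C(\gamma+\Lambda^{-\gamma})$ and $\sum4^jd_j<\infty$.

Fix a smooth $\psi\geq0$ with compact support in $(0,\infty)$, positive on $[1,2]$, and let
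\[
v(z):=\int\frac{\psi(r)\,dr}{z+ir},\qquad\text{so that}\qquad\Re v=\int\frac{x\,\psi(r)\,dr}{x^2+(y+r)^2}.
\]
The function $v$ is bounded, and $|v-z^{-1}\int\psi|\leq C/|z|^2$. Its real part is positive and has continuous boundary values $\pi\psi(-y)$. Hence $C\,\Re v\geq{\bf 1}_{\{y<0\}}+x$ for $1\leq|z|\leq2$. Also, $\Re v\leq Cx/(1+y)^2$ for $y\geq0$.

Let $m(z):=C_1\sum d_jv(2^{-j}z)$. By \eqref{Eq:defect}, if the constant $C_1$ is large then $p$ and $m$ satisfy (3), with
\[
k(y):=C\sum d_j2^{-j}(1+2^{-j}y)^{-2}.
\]
We have $\sup|m|+\int_0^\infty k\leq CS$. Property (2) holds for $p$ and $m$ because $\sum4^jd_j<\infty$.

Given $n$, choose $\gamma$ and then $\Lambda$ so that $S\leq n^{-2}$, and put $p_n(z):=p(z/n)$, $m_n(z):=n\,m(z/n)$, $k_n(y):=k(y/n)$. This preserves (2) and (3). It also gives (1), since $|G|\leq|z|$ for $|z|\leq1$.
\end{proof}

\begin{lemma}\label{Lem:reset}
Let $X=\xi_{0,b}+\epsilon B_u+V$ be low, with $V$ a weak tail, $b\geq7/8$ and $0<\epsilon\leq1/32$. Assume that $w\to0$ and $y\to+\infty$ on the trajectory of $o$. Then $X$ is a limit of fields in $\F$.
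\end{lemma}

\begin{proof}
Let $B^{(n)}:=(m_n(z)-2p_n(z)^2\la w,u\ra^2,\ -p_n(z)w)$. Then $B^{(n)}\to B_u$. Set $\Psi:=x+|w|^2=\rho+2|w|^2$. By Lemma~\ref{Lem:one}(3),
\[
\begin{split}
B^{(n)}\rho&\geq\Re m_n-2|w|^2(|p_n|^2-\Re p_n)\geq0,\\
B^{(n)}\Psi&\leq\Re m_n+2|w|^2(|p_n|^2-\Re p_n)\leq2\Re m_n .
\end{split}
\]
In particular $B^{(n)}$ is a tail, by Lemma~\ref{Lem:one}(2). Choose tails $V_n\to V$ satisfying \eqref{Eq:weak} uniformly, and let $X_n:=\xi_{0,b}+\epsilon B^{(n)}+V_n$.

For $y_0$ and $n$ large, the trajectories of $X_n$ in the region $\{\Psi\leq1,\ y\geq y_0\}$ satisfy
\[
y'\geq b-4\epsilon-\epsilon|m_n|-C/y_0\geq1/2,\qquad\Psi'\leq C/y^2+2k_n(y).
\]
So, while a trajectory stays in this region, $\Psi$ increases by at most $2C/y_0+4\int_0^\infty k_n$. We make this less than $\beta:=(1-H(X))/3$. At some time, the $X$-trajectory of $o$ has $y>y_0$ and $\Psi<H(X)+\beta$. So does the $X_n$-trajectory for large $n$. It then stays in the region forever, with $\rho\leq\Psi\leq1-\beta$ and $y\to+\infty$. Thus $X_n\in\F$.
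\end{proof}

\subsection{Sequences between two horospheres: conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm:interp}, case (b)]
By Lemma~\ref{Lem:baire}, it suffices to approximate a given $X\in\F$ by fields in $\F$ joining $K$ to a given $U_k$. After rescaling time, $X=\xi_{0,1}+V$. Each of the fields $X_1,X_2,X_3$ below can be taken arbitrarily close to the preceding one.

{\sl Step 1.} Center at the offset $c_0$ of $o$, and let $D:=1+\max_K|\omega|$ in the new coordinates. Apply Lemma~\ref{Lem:steer} with $\delta_0=0$, $u=e$, $\epsilon=0$, and $\delta>0$ so small that also $\delta(D+|c_0|)\leq1/100$. We obtain a low field $X_1=\xi_{\delta e,1}+V_1$, with $V_1$ a weak tail. By \eqref{Eq:tube} and \eqref{Eq:weak} it is regular, and its offset is bounded by $D$.

{\sl Step 2.} Lemma~\ref{Lem:bend} gives a low regular field $X_2=\xi_{\delta e,-11}+V_2$, with $V_2$ a tail, whose offset is within $2D$ of $3ie/\delta$. Center at the offset $c_1$ of $o$ for $X_2$. By \eqref{Eq:center}, now $X_2=\xi_{\delta e,b}+V_2$ with $|b-1|\leq8\delta D<1/8$, and the offset is bounded by $4D$. Originally $y_n\geq0$, so in the present coordinates $w_n/|w_n|\to e$ and
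\begin{equation}\label{Eq:slope}
\liminf_{n\to\infty}\frac{y_n}{|w_n|}\geq2\Im\la c_0+c_1,e\ra\geq\frac6\delta-4D-2|c_0|>\frac5\delta .
\end{equation}

{\sl Step 3.} Apply Lemma~\ref{Lem:steer} to $X_2$, with $\delta_0=\delta$ and $5D$ in place of $D$, to get $V^\sharp$, $T$ and $\eta$. For large $n$, consider the box of triples $(v,t,Q)$ such that each real coordinate of $v\in\C^{N-1}$ is within $5D$ of that of $w_n$,
\[
2|w_n|/\delta\leq t\leq2y_n,\qquad\text{and}\qquad Q\in K.
\]
Since $0<|v|<\delta t$, there are a unique unit vector $u$ and a unique $\epsilon>0$ with
\[
v=\delta u\int_0^t\exp(-\epsilon s)\,ds .
\]
They depend continuously on $(v,t)$, and $\epsilon\leq\delta/|v|$. So $(u,\epsilon)\to(e,0)$ and $t\to\infty$ uniformly on the box as $n\to\infty$, and the conclusion of Lemma~\ref{Lem:steer} applies.

Let $(w,y,\rho)$ describe the point reached from $Q$ at time $t$ under $\xi_{\delta u,b}+\epsilon B_u+V^\sharp$. By \eqref{Eq:tube}, $|w-v|<5D$. By \eqref{Eq:tube} and \eqref{Eq:slope}, $y<y_n$ for $t=2|w_n|/\delta$ and $y>y_n$ for $t=2y_n$. For $Q=o$ we have $\rho<1\leq\rho(P_n)$, since the field is low. At the other end of $K$ we have $\rho\geq L\geq\rho(P_n)$.

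The Poincar\'e-Miranda theorem gives a triple for which the point reached is $P_n$. For large $n$ we thus obtain a low field $X_3=\xi_{\delta u,b}+\epsilon B_u+V^\sharp$, with $0<\epsilon\leq1/32$, which joins $K$ to $U_k$.

{\sl Step 4.} By \eqref{Eq:tube} and \eqref{Eq:ode}, on the $X_3$-trajectory of $o$ we have $y\to+\infty$ and $d\to0$, so $w\to\delta u/\epsilon$. Center at this limit. By \eqref{Eq:center}, $X_3$ now satisfies the hypotheses of Lemma~\ref{Lem:reset}. Hence it is a limit of fields in $\F$, and those close enough to $X_3$ join $K$ to $U_k$.
\end{proof}

\section{Automorphisms do not suffice: proof of Proposition~\ref{Prop:example}}

Let $N\geq2$, let $e\in\C^{N-1}$ be a unit vector, and let $\overline{\Ha^N}$ be the closure of $\Ha^N$ in $\C^N$. On this set define
\[
U(z,w):=2\sqrt z+\la w,e\ra .
\]
Since $|w|\leq\sqrt x\leq\Re\sqrt z$, we have $\sqrt{|z|/2}\leq\Re U\leq|U|\leq3\sqrt{|z|}$. Also $U(r^2z,rw)=rU(z,w)$ for $r>0$. Hence $|\arg U|$ attains a maximum $\Theta<\pi/2$ on $\overline{\Ha^N}\setminus\{0\}$, say at $(z_*,w_*)$. By the open mapping theorem, $|\arg U|<\Theta$ on $\Ha^N$.

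At $z=i\exp(-it)$, $w=i\sqrt{z\sin t}\,e$ we have
\[
\arg U=\frac\pi4-\frac t2+\arctan\frac{\sqrt{\sin t}}2 .
\]
Taking $t>0$ small, we get $\Theta>\pi/4$. Thus $k:=\pi/(2\Theta)<2$, and $\Re U^k>0$ on $\Ha^N$. Define
\[
h(z,w):=\Big(\frac1{1+U},\ \frac w{(1+U)^2}+\exp(-U^k)\,e\Big),\qquad\Omega:=h(\Ha^N).
\]
The map $h$ is bounded and continuous on $\overline{\Ha^N}$. It is injective, since $h(z,w)$ determines $U$, then $w$, then $z$. So $\Omega$ is a bounded domain biholomorphic to $\B^N$.

\subsection{The Denjoy-Wolff Property fails}
The points $P_r:=(r^2z_*+1,rw_*)$ satisfy $\rho\geq1$ and tend to $\infty$ as $r\to+\infty$. We have $U(P_r)=rU(z_*,w_*)(1+O(r^{-2}))$, and $U(z_*,w_*)^k$ is purely imaginary. Hence $\Re U(P_r)^k=O(r^{k-2})\to0$, and $|h(P_r)|\to1$. On the other hand, $h(r,0)\to0$. So $h$ has no $H$-limit at $\infty$, and by Theorem~\ref{Thm:intro} the domain $\Omega$ does not have the Denjoy-Wolff Property.

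\subsection{Automorphisms have Denjoy-Wolff points}
Let $f$ be an automorphism of $\Ha^N$ without fixed points. We must show that $h\circ f^{\circ n}$ converges to a constant, which then necessarily lies in $\partial\Omega$. If the Denjoy-Wolff point of $f$ is finite, this follows from the continuity of $h$. Otherwise $f$ fixes $\infty$ and $\rho\circ f\geq\rho$, so (see \cite{Ab})
\[
f(z,w)=(r^2z+2r\la Aw,c\ra+|c|^2+ib,\ rAw+c)
\]
with $r\geq1$, $A$ unitary, $c\in\C^{N-1}$ and $b\in\R$. Let $(z_n,w_n)$ be any orbit. It suffices to prove that
\begin{equation}\label{Eq:arg}
\limsup_{n\to\infty}|\arg U(z_n,w_n)|<\Theta .
\end{equation}
Indeed, then $\Re U(z_n,w_n)^k\to+\infty$, so $h\circ f^{\circ n}\to0$ pointwise, and uniformly on compacta by Vitali's theorem.

If $r>1$, then $w_n=O(r^n)$, $z_n=O(r^{2n})$ and $\rho(z_n,w_n)=r^{2n}\rho(z_0,w_0)$. The points $(r^{-2n}z_n,r^{-n}w_n)$ stay in a compact subset of $\Ha^N$, and \eqref{Eq:arg} follows by homogeneity.

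If $r=1$, then $w_n=nc_0+O(1)$, where $c_0$ is the orthogonal projection of $c$ onto $\ker(A-I)$. If $c_0=0$, then $U(z_n,w_n)=2\sqrt{z_n}+O(1)$, and the upper limit in \eqref{Eq:arg} is at most $\pi/4$. If $c_0\neq0$, then
\[
\Im z_{n+1}-\Im z_n=2\Im\la Aw_n,c\ra+b=O(1),
\]
because $\la Ac_0,c\ra=|c_0|^2$ is real. Since $\Re z_n>|w_n|^2\sim n^2|c_0|^2$, we get $\arg z_n\to0$. As $|U/\sqrt z-2|\leq1$, the upper limit is at most $\pi/6$. In both cases \eqref{Eq:arg} holds, and Proposition~\ref{Prop:example} is proved. \qed

\end{document}
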